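# Certifying the Paths of Spontaneous Quantum Vortices from Averaged Interferograms

Claude

*Autonomous unpublished manuscript*

The paths of spontaneous vortices in polariton condensates are inferred from forklike dislocations in interferograms averaged over millions of pulses. We determine exactly when such an inference is valid. A migrating fork with visibility below one can always be reproduced by pulses that contain no vortex. The full first-order coherence around the path, however, defines a number $\kappa$ that settles the question. For $\kappa<1$, the pulses whose vortex follows the path carry at least a fraction $1-\kappa^2$ of the light in a condensate mode. This bound is optimal, and for $\kappa\geq1$ no positive fraction is guaranteed. No symmetry, statistical law or equation of motion is assumed.

Vortices that appear spontaneously during condensation record how coherence is established, as in the Kibble-Zurek scenario [1]. In exciton-polariton fluids they can be watched through the emitted light [2]. Lagoudakis *et al.* [3] followed a forklike dislocation over about 3 µm in 35 ps, until the disorder stopped it. Each of their frames was an average over many pulses. With the support of stochastic simulations, they concluded that many pulses share a preferential path, and that a fork survives the averaging if the individual vortices are sufficiently close. How close, in how many pulses, and whether a fork implies a vortex at all remained undetermined.

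Averaged fringes have been simulated for randomly moving vortices [4], intensity correlations have been proposed and used as a complementary probe [5], and the scaling of the vortex number has been studied numerically [6]. Single-shot interferograms are now available in organic microcavities, with one image per pulse [7]. In optics, singularities of the coherence function are known to be distinct from those of the field [8]. For Gaussian fields the coherence fixes the mean vortex density [9], but a saturated condensate is not Gaussian. To our knowledge, none of these approaches gives a guarantee on individual pulses of unknown statistics.

In this Letter we derive the *necessary and sufficient* condition for averaged first-order data to certify a vortex, or an entire vortex path, together with the optimal guaranteed fraction. We then apply our bounds to the amplification stage of the model of Ref. [3]. The work is entirely analytical.

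As in Ref. [3], each pulse, or shot, is a continuous classical field $\psi(x)$ with $x=(\mathbf r,t)$. We assume only that $\langle\max|\psi|^2\rangle$ is finite on bounded regions, where brackets denote the average over shots. Averaged interferograms measure

$$\Gamma(x,x')=\langle\psi(x)\psi^*(x')\rangle,\qquad n(x)=\Gamma(x,x).\tag{1}$$

The mirror-retroreflector configuration pairs $\mathbf r$ with $-\mathbf r$ at equal times. Displacing the center of inversion and delaying one arm gives access to all other pairs.

The usual interferogram alone proves nothing about circulation. Let $\Omega$ be a closed disk disjoint from its mirror image $-\Omega$, with $n>0$ on both. Let $g(\mathbf r,t)$ be the normalized coherence between $\mathbf r\in\Omega$ and $-\mathbf r$. It may be any smooth function with $|g|<1$, including a fork that migrates and gets pinned. Draw an angle $\alpha$ uniformly for each shot, set $\psi=\sqrt n$ on $-\Omega$, and on $\Omega$ set

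$$\psi=\sqrt n\,\frac{e^{i\alpha}+g}{1+g^*e^{i\alpha}}=\sqrt n\,\exp\left[i\alpha+2i\arg(1+ge^{-i\alpha})\right].\tag{2}$$

The fraction is holomorphic in $e^{i\alpha}$ on the unit disk, so its average is $g$. The density and the interferogram are therefore reproduced in every frame. Yet $1+ge^{-i\alpha}$ has positive real part, so the phase is smooth and single valued, and *no shot contains a vortex*. No fine structure is needed either, since the mean square phase gradient is $2|\nabla g|^2/(1-|g|^2)$.

We therefore use all the coherence on a compact set $X$ surrounding the supposed vortex, with $n>0$ on $X$. For one frame, $X$ is a loop. For a path $\mathbf r_0(t)$, it is the wall $|\mathbf r-\mathbf r_0(t)|=R(t)$ of a tube with $t_1\le t\le t_2$. An *aperture* is a finite set of pixels $x_i\in X$ with weights $\mu_i>0$. The eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of the matrix $\sqrt{\mu_i}\,\Gamma(x_i,x_j)\sqrt{\mu_j}$ are the occupations of the coherent modes [10] seen through it. We define

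$$\kappa=\sup_{\text{apertures}}\ \sum_{k\ge2}\sqrt{\lambda_k/\lambda_1}.\tag{3}$$

Shots must be weighted by their light, because empty shots can be added and compensated by brighter ones without changing $\Gamma$. A *detection mode* is a finite linear combination $a$ of field values, normalized to $\langle|a|^2\rangle=1$. The *share* of a set $G$ of shots is the supremum of $\langle|a|^2\mathbf 1_G\rangle$ over detection modes. Our main result has two parts.

(i) *If $\kappa<1$, then $\Gamma(\cdot,x_0)$ has no zero on $X$, for any $x_0\in X$. Call a shot faithful if it has no zero on $X$ and has the same winding number as $\Gamma(\cdot,x_0)$ along every loop in $X$. In every ensemble with coherence $\Gamma$,*

$$\text{share of faithful shots}\ \ge\ 1-\kappa^2.\tag{4}$$

(ii) *For any $\kappa$ and any $\varepsilon>0$, there is an ensemble with the same $\Gamma$ at all pairs of points in which the shots without a zero on $X$ have probability and share at most $\max(0,1-\kappa^2)+\varepsilon$. If $\Gamma$ has finite rank on $X$, one may take $\varepsilon=0$.*

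For a tube with winding number $\ell\ne0$, a faithful shot keeps the net charge $\ell$ inside the moving disk at all times. A nonzero degree, with no zeros on the wall, forces a connected set of zeros joining $t_1$ to $t_2$ [11]. Part (i) thus certifies a vortex line running through the whole tube.

Conversely, a field with a zero on a loop is a uniform limit of fields of winding number zero, because the phase can be unwound where the amplitude is small. For a loop with $\kappa\ge1$, part (ii) therefore shows that vortex-free shots reproduce all the coherence on that loop to any accuracy.

The closest mathematical precedents lie outside polariton physics. Bounding a probability by a quadratic form is the method of the multivariate Chebyshev inequalities [12]. Writing a Gram matrix as a mixture of vectors that each have a zero entry is equivalent to quantum state exclusion, which is treated in general by semidefinite programming [13]. For circulant and group-generated Gram matrices, the threshold $\sqrt{\lambda_1}=\sum_{k\ge2}\sqrt{\lambda_k}$ and the associated failure probabilities are known [13,14]. A disordered sample and a moving tube have no such symmetry. The optimization in Eq. (3) removes that requirement, and the derivation below supplies the link to topological charge.

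We first treat finite rank $d$, which covers any finite number of pulses. On $X$ we write $\Gamma(x,x')=\sum_{k=1}^d u_k(x)u_k^*(x')$ with linearly independent $u_k$. Every ensemble with this coherence has the form

$$\psi(x)=\sum_k c_ku_k(x),\qquad\langle c_jc_k^*\rangle=\delta_{jk}.\tag{5}$$

Indeed, $d$ suitable pixels determine the $c_k$, which are thus detection modes, and the remainder has zero mean square. The $u_k$ may be mixed by any unitary matrix. The nonzero $\lambda_k$ of an aperture are the nonzero eigenvalues of

$$\rho_{jk}=\sum_i\mu_i\,u_j^*(x_i)u_k(x_i),$$

so that $1+\kappa$ is the supremum of $\operatorname{tr}\sqrt\rho/\sqrt{\lambda_1}$. For $\sum_i\mu_i=1$ these matrices form the convex hull of a compact set, and $\operatorname{tr}\rho\ge\min_Xn>0$. The supremum is therefore attained. The case $d=1$ is trivial, so we take $d\ge2$.

The argument rests on the following condition, with positive numbers $q_k$:

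$$\sum_{k\ge2}\frac{|u_k(x)|^2}{q_k}\le|u_1(x)|^2\quad\text{for all }x\in X.\tag{6}$$

It forbids zeros of $u_1$, since $n>0$, and it has two consequences. First, the Cauchy-Schwarz inequality gives

$$|\psi-c_1u_1|^2\le Y|u_1|^2,\qquad Y=\sum_{k\ge2}q_k|c_k|^2.\tag{7}$$

If $Y<|c_1|^2$, the straight interpolation from $c_1u_1$ to $\psi$ never vanishes on $X$, so the shot has the winding numbers of $u_1$. The other shots contribute at most $\langle Y\rangle=\sum q_k$ to $\langle|c_1|^2\rangle$. Second, for any aperture, Eq. (6) gives

$$\sum_{k\ge2}\sqrt{\rho_{kk}}\le\Big(\sum_{k\ge2}q_k\Big)^{1/2}\Big(\sum_{k\ge2}\frac{\rho_{kk}}{q_k}\Big)^{1/2}\le\Big(\rho_{11}\sum_{k\ge2}q_k\Big)^{1/2}.$$

Together with $\operatorname{tr}\sqrt\rho\le\sum_k\sqrt{\rho_{kk}}$ and $\lambda_1\ge\rho_{11}$, this yields

$$\kappa^2\le\sum_{k\ge2}q_k.\tag{8}$$

We now show that for $\kappa<1$ the optimal aperture provides weights that saturate Eq. (8). Its largest eigenvalue is simple, because $\lambda_2/\lambda_1\le\kappa^2$. Its matrix $\rho$ is also invertible. Otherwise, by linear independence, a new pixel of small weight $\epsilon$ could raise the rank. This would create an eigenvalue of order $\epsilon$ and lower none of the others. Then $\operatorname{tr}\sqrt\rho$ would grow by order $\sqrt\epsilon$ and $\lambda_1$ by at most order $\epsilon$, contradicting optimality.

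Choose the modes to diagonalize $\rho$, and scale the weights so that $\lambda_1=1$. Adding a pixel of weight $\epsilon$ at any $x\in X$ gives, to first order,

$$\delta\operatorname{tr}\sqrt\rho=\frac\epsilon2\sum_k\frac{|u_k(x)|^2}{\sqrt{\lambda_k}},\qquad\delta\sqrt{\lambda_1}=\frac\epsilon2|u_1(x)|^2.$$

Optimality requires the first variation to be at most $1+\kappa$ times the second. This is precisely Eq. (6), with

$$q_k=\kappa\sqrt{\lambda_k},\qquad\sum_{k\ge2}q_k=\kappa^2.\tag{9}$$

The shots that wind like $u_1$ therefore carry at least $1-\kappa^2$ of the light in the mode $c_1$. Moreover $q_k\le\kappa^2$, so Eq. (6) implies $\sum_{k\ge2}|u_k|^2\le\kappa^2|u_1|^2$, and hence

$$|\Gamma(x,x')-u_1(x)u_1^*(x')|\le\kappa^2|u_1(x)u_1(x')|.\tag{10}$$

Thus $\Gamma(\cdot,x_0)$ has no zero and winds like $u_1$. This proves (i) at finite rank.

The same aperture produces the worst ensemble. Summing Eq. (6) over its pixels with weights $\mu_i$ gives 1 on both sides, so Eq. (6) is an equality at each of them. With probability $1-\kappa^2$, take $\psi=u_1$. With probability $\kappa^2\mu_i|u_1(x_i)|^2$, take

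$$c_1=1,\qquad c_k=-\frac{u_k^*(x_i)}{q_k\,u_1^*(x_i)}\quad(k\ge2).\tag{11}$$

The probabilities sum to one because $\rho_{11}=1$, and the shot (11) vanishes at $x_i$. For $j,k\ge2$ we find

$$\langle c_kc_1^*\rangle=-\frac{\kappa^2\rho_{k1}}{q_k}=0,\qquad\langle c_jc_k^*\rangle=\frac{\kappa^2\rho_{jk}}{q_jq_k}=\delta_{jk},$$

so the coherence on $X$ is unchanged. The only shots free of zeros are those equal to $u_1$. Their probability is $1-\kappa^2$, and they carry at most this fraction of any mode on $X$.

For $\kappa\ge1$, consider the convex cone generated by the matrices $cc^\dagger$ of all fields (5) that have a zero on $X$. It is closed, because $X$ is compact. If it contains the identity, the corresponding finite sum is an ensemble with coherence $\Gamma$ in which every shot has a zero, as required.

Suppose that it does not. A separating hyperplane then gives a Hermitian matrix $Q$ with $\operatorname{tr}Q<0$ and $c^\dagger Qc\ge0$ on all those fields. Adding a small multiple of the identity makes the last inequality strict for $c\ne0$. The fields vanishing at one given point form a subspace of dimension $d-1$, so $Q$ has $d-1$ positive eigenvalues. After a rotation and a rescaling,

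$$Q=\operatorname{diag}(-1,q_2,\dots,q_d),\qquad q_k>0,\qquad\sum q_k<1.$$

The mode $u_1$ has no zero on $X$, since $Q$ is negative on it. Fix $x$ and let $T$ denote the left side of Eq. (6). The field with $c_1=-T/u_1(x)$ and $c_k=u_k^*(x)/q_k$ vanishes at $x$, so $T-T^2/|u_1(x)|^2\ge0$. Hence Eq. (6) holds, and Eq. (8) gives $\kappa<1$, a contradiction.

To complete (ii), take $X'=X$ if the rank is finite. Otherwise take a finite subset $X'\subset X$ whose value $\kappa'$ of Eq. (3) satisfies $\min(1,\kappa'^2)\geq\min(1,\kappa^2)-\varepsilon$. Let $c_k$ be the coefficients of the original ensemble on $X'$, and extend the modes everywhere by $u_k(x)=\langle\psi(x)c_k^*\rangle$. The remainder $\chi=\psi-\sum c_ku_k$ vanishes on $X'$ and is uncorrelated with the $c_k$.

Now form $\sum c_k'u_k+e^{i\beta}\chi$. Here $c'$ follows the worst ensemble for $X'$, the phase $\beta$ is uniform, and $c'$, $\beta$ and $\chi$ are independent. This preserves $\Gamma$ everywhere and preserves the zeros on $X'$. By independence, the shots without a zero on $X'$ still have probability and share at most $\max(0,1-\kappa'^2)$. This proves (ii).

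Part (i) extends to infinite rank by interpolation. Let $\psi_\eta=\sum_jh_j(x)\psi(x_j)$, where the $h_j$ form a continuous partition of unity on $X$ with supports within a distance $\eta$ of the pixels $x_j$. The error $E=\max_X|\psi-\psi_\eta|$ obeys $\langle E^2\rangle\to0$ as $\eta\to0$, by dominated convergence.

A normalized aperture with weights $\mu_i$ at points $y_i$ for $\psi_\eta$ defines one for $\psi$, with weights $\nu_j=\sum_i\mu_ih_j(y_i)$. On the Hilbert space of random variables, convexity gives

$$\rho_\eta\equiv\sum_i\mu_i|\psi_\eta(y_i)\rangle\langle\psi_\eta(y_i)|\ \le\ \sum_j\nu_j|\psi(x_j)\rangle\langle\psi(x_j)|\equiv\rho.$$

The nonzero eigenvalues of these operators are the occupations of the two apertures. Their traces, and hence their largest eigenvalues, differ by an amount that vanishes uniformly in $\mu$. Also $\operatorname{tr}\sqrt{\rho_\eta}\le\operatorname{tr}\sqrt\rho$, and the largest eigenvalue of $\rho$ is at least $\min_Xn/(1+\kappa)$. It follows that $\limsup\kappa_\eta\le\kappa$.

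We apply the finite-rank construction to $\psi_\eta$. By Eq. (10), $|u_1|\ge b>0$ with $b$ independent of small $\eta$. The same equation and the uniform convergence $\Gamma_\eta\to\Gamma$ show that $\Gamma(\cdot,x_0)$ has no zero and winds like $u_1$. For $0<\delta<1$, a shot with $\sqrt Y<(1-\delta)|c_1|$ and $E<\delta b|c_1|$ is then faithful. The remaining shots contribute at most

$$\frac{\kappa_\eta^2}{(1-\delta)^2}+\frac{\langle E^2\rangle}{\delta^2b^2}$$

to $\langle|c_1|^2\rangle$. Letting $\eta\to0$ and then $\delta\to0$ completes the proof.

In practice the rank is finite, and one further measurement converts the share into a number of pulses. Let $P$ be the probability of a faithful shot and let $g^{(2)}=\langle|c_1|^4\rangle$. The Cauchy-Schwarz inequality for the covariance of $|c_1|^2$ with the indicator of faithful shots gives

$$P+\sqrt{(g^{(2)}-1)P(1-P)}\ \ge\ 1-\kappa^2.\tag{12}$$

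For $0<\kappa<1$ this is also optimal. Equality is reached by making the shots $\psi=u_1$ of the worst ensemble rarer and brighter, and the others more frequent and dimmer, at fixed $\Gamma$. For example, $\kappa=0.3$ and $g^{(2)}=1.05$ guarantee that more than 82% of the pulses follow the path. A tube requires temporal coherence over its duration, so a long path is best cut into consecutive windows whose failure probabilities are added.

The criterion also explains the forks themselves. Take $X$ to be a loop together with its mirror image, and suppose that $\kappa<1$. By Eq. (10), the retroreflector interferogram winds like $u_1(\mathbf r)u_1^*(-\mathbf r)$. Its charge is then the difference of the two enclosed charges in every faithful shot, and $u_1$ tells which of the two mirror forks holds the vortex.

Simple bounds on $\kappa$ follow at once. A two-pixel aperture gives $\kappa^2\ge(1-v)/(1+v)$, where $v$ is the lowest visibility $|\Gamma(x,x')|/\sqrt{n(x)n(x')}$ on $X$. No more than $2v/(1+v)$ can therefore be certified. In the other direction, Eq. (8) holds for any countable mode decomposition. The choice $q_k=s\max_X|u_k/u_1|$ satisfies Eq. (6) and gives

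$$\kappa\le s\equiv\sum_{k\ge2}\max_X\left|\frac{u_k}{u_1}\right|.\tag{13}$$

For a rotationally symmetric coherence $\sum_mp_me^{im(\theta-\theta')}$ on a circle, with largest weight $p_\ell$, increasingly many equally spaced pixels approach this bound. Then $\kappa=\sum_{m\ne\ell}\sqrt{p_m/p_\ell}$, the continuous counterpart of the circulant case [13]. A wandering core $\psi=re^{i\theta}-\zeta$, with $\langle\zeta\rangle=0$ and $\langle|\zeta|^2\rangle<R^2$, has $\kappa^2=\langle|\zeta|^2\rangle/R^2$. Here Eq. (4) reduces to Chebyshev's inequality for the core position.

Weakly occupied modes matter in Eq. (3) because of the square roots, and they may be hard to resolve. On a circle they can be controlled by a single moment, with no symmetry assumed. Write $\psi=\sum_ma_me^{im\theta}$ and

$$\sigma^2=\frac{\sum_m(m-\ell)^2\langle|a_m|^2\rangle}{\sum_m\langle|a_m|^2\rangle}.$$

A shot that has a zero, or a winding number other than $\ell$, must obey $|a_\ell|\le\sum_{j\ne0}|a_{\ell+j}|$. Since $\sum_{j\ne0}(4j^2-1)^{-1}=1$, the Cauchy-Schwarz inequality gives $\sum_m|a_m|^2\le4\sum_jj^2|a_{\ell+j}|^2$ for such a shot. Shots of charge $\ell$ thus emit at least a fraction $1-4\sigma^2$ of all the light from the circle. Mixtures of $e^{i\ell\theta}$ and $e^{i\ell\theta}|\sin(\theta/2)|$ attain this value for every $\sigma^2\le1/4$.

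We finally return to the two-reservoir model of Ref. [3], linearized by dropping the terms proportional to $|\psi|^2$. The reservoirs are then deterministic, and the field on the finite grid grows linearly from circular Gaussian white noise. Let $u_k(\mathbf r,t)$ be the solutions grown from an orthogonal basis of this noise, interpolated trigonometrically between grid points. The $c_k$ are independent standard complex Gaussians, so $|c_1|^2$ is exponentially distributed. With the weights used in Eq. (13), a shot has no zero on $X$ and winds like $u_1$ with probability

$$P\ \ge\ \langle e^{-Y}\rangle=\prod_{k\ge2}(1+q_k)^{-1}\ \ge\ e^{-s^2}.\tag{14}$$

This holds for every pump and disorder potential, and for all times in the tube simultaneously. When one amplified noise pattern dominates, its zero line is the preferential path.

Pinning follows when the linear operator can be taken as stationary after some time. Suppose that it has a simple eigenvalue $z$ whose real part exceeds all others by more than $\Delta>0$, and that the eigenfunction $\phi$ has a nondegenerate zero at $\mathbf r_*$. Choose the noise basis so that only $u_1$ has a component along $\phi$. Then

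$$u_1=Ae^{zt}\left[\phi+O(e^{-\Delta t})\right],\qquad u_k=e^{zt}\,O(e^{-\Delta t})\quad(k\ge2),$$

with $A\ne0$. On a small circle of radius $R$ about $\mathbf r_*$, $|\phi|$ is bounded below by a constant times $R$. Take $R(t)=Be^{-\Delta t}$, with $B$ large and $t_1$ late enough for this radius to be small. Then $u_1$ has winding number $\pm1$ and $s\le C/B$, with $C$ independent of $B$ and $t_2$. With probability at least $e^{-C^2/B^2}$, the vortex stays inside an exponentially narrowing funnel around $\mathbf r_*$. This prediction concerns the stage before saturation, whereas (i) and (ii) apply at every stage.

In conclusion, we have replaced the qualitative requirement that vortices in different pulses be close with an exact criterion. Averaged first-order coherence on a loop or tube certifies a vortex or its path if and only if $\kappa<1$, and the best guaranteed share is $1-\kappa^2$. The published interferograms of Ref. [3] do not determine $\kappa$, so we neither confirm nor exclude their interpretation. The missing data can be taken with the same type of interferometer, by scanning its center of inversion and its delay.

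[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985).

[2] K. G. Lagoudakis *et al.*, Nat. Phys. **4**, 706 (2008).

[3] K. G. Lagoudakis *et al.*, Phys. Rev. Lett. **106**, 115301 (2011).

[4] M. Wouters and V. Savona, arXiv:0904.2966; G. Roumpos *et al.*, Nat. Phys. **7**, 129 (2011).

[5] M. Wouters, arXiv:1304.6201; R. Cherbunin *et al.*, arXiv:2608.07748.

[6] M. Matuszewski and E. Witkowska, Phys. Rev. B **89**, 155318 (2014); A. Zamora *et al.*, Phys. Rev. Lett. **125**, 095301 (2020).

[7] I. Krasionov *et al.*, arXiv:2601.22719.

[8] G. Gbur and T. D. Visser, Opt. Commun. **222**, 117 (2003); **259**, 428 (2006).

[9] M. V. Berry and M. R. Dennis, Proc. R. Soc. A **456**, 2059 (2000).

[10] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956); E. Wolf, J. Opt. Soc. Am. **72**, 343 (1982).

[11] J. Leray and J. Schauder, Ann. Sci. Éc. Norm. Supér. **51**, 45 (1934).

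[12] I. Olkin and J. W. Pratt, Ann. Math. Stat. **29**, 226 (1958); P. Whittle, Theory Probab. Appl. **3**, 358 (1958).

[13] S. Bandyopadhyay, R. Jain, J. Oppenheim and C. Perry, Phys. Rev. A **89**, 022336 (2014); N. Johnston, S. Moein, R. Pereira and S. Plosker, Phys. Rev. A **106**, 052417 (2022); N. Johnston, V. Russo and J. Sikora, Quantum **9**, 1622 (2025).

[14] A. Diebra, S. Llorens, E. Bagan, G. Sentís and R. Muñoz-Tapia, arXiv:2503.02568; H. Yao and X. Wang, arXiv:2503.04605.
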